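\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sM}{\mathsf{M}}

\title{Sharp computational threshold for recovering\\ hidden nearest neighbor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a model for genome scaffolding and small-world networks, a $2k$-nearest neighbor graph is hidden in a complete graph on $n$ vertices, with weights drawn from $P_n$ on its edges and from $Q_n$ elsewhere. Ding, Wu, Xu, and Yang showed that almost exact recovery becomes possible when $c=\lim kD(P_n\|Q_n)/\log n$ exceeds $1$, and asked whether efficient algorithms reach this threshold. We show that, under a sparse planted clique hypothesis, they do not, and we determine the threshold that they do reach. For Poisson weights of mean $\lambda$ on the hidden edges, with $k\to\infty$, $\lambda k\gg\log k$ and $\lambda k^2\ll\log n$, let $c_*\approx2.751$ solve $c_*^2-2c_*\log c_*=2$. We prove that
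(1) if $c>c_*$, almost exact recovery is achievable in time $n^{2+o(1)}$;
(2) if $c<c_*$, a polynomial-time algorithm that recovers any constant fraction of the hidden edges would refute the hypothesis.
The same holds for a class of log-concave count distributions, with $c_*>1$ given by an equal-area rule for their rate function. For Bernoulli weights $c_*=\infty$. The threshold is the point where two rare events are equally likely: the nucleation of a recoverable segment of the ring, and the stalling of its growth.
\end{abstract}

\section{Introduction}\label{sec:intro}

In genome scaffolding, fragments of a genome are put in order by counting the Hi-C reads that link each pair of them. Nearby fragments share many more reads than distant ones. Bagaria et al.~\cite{BDTWX} modeled this by a Hamiltonian cycle hidden among Poisson counts, and showed that a linear program recovers the cycle at the information-theoretic limit. Ding, Wu, Xu, and Yang~\cite{DWXY} let the signal extend to the $k$ nearest fragments on each side. With Bernoulli weights, their model is also a version of the Watts--Strogatz small-world graph~\cite{WS}.

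\begin{definition}[Hidden $2k$-NN graph~\cite{DWXY}]\hfill

\noindent{\bf Given:} integers $n,k$ and distributions $P_n,Q_n$.\\
{\bf Observation:} An unknown bijection $\sigma:\mathbb Z_n\to[n]$ places the vertices at positions on a ring. The $2k$-nearest neighbor (NN) graph $x^*$ joins the vertices whose positions are at distance at most $k$. Each pair $e$ has an independent weight $w_e$, with law $P_n$ if $e\in x^*$ and law $Q_n$ otherwise.\\
{\bf Inference problem:} Estimate the $nk$ edges of $x^*$ from $w$.
\end{definition}

\begin{definition}[Almost exact and partial recovery]
Let $\hat x=\hat x(w)$ be a set of pairs. It achieves \emph{almost exact recovery} if $\sup_{\sigma}\E|\hat x\triangle x^*|=o(nk)$. It achieves \emph{partial recovery} if $|\hat x|\le nk$ always and, for uniformly random $\sigma$, $\limsup_n\E|\hat x\cap x^*|/(nk)>0$.
\end{definition}

An almost exact estimator, truncated to $nk$ pairs, achieves partial recovery. For $k\log k=o(\log n)$ and under a regularity condition, it is shown in~\cite{DWXY} that the threshold for almost exact recovery is $kD(P_n\|Q_n)=\log n$, where $D$ is the Kullback--Leibler divergence. The threshold is attained by the maximum likelihood estimator (MLE), which searches over all rings. Whether it can be attained in polynomial time for $k\ge2$ was left open. In this paper we ask: \emph{how much signal does an efficient algorithm need?} We give the answer, including the constant, for the following count distributions and range of parameters.

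\begin{assumption}[Count weights]\label{ass:weights}
$P_n$ is a log-concave distribution on an interval of nonnegative integers containing $0$. It has mean $\lambda=\lambda_n>0$ and log moment generating function $\lambda\psi(t)$, where $\psi$ is finite on $\mathbb R$ and does not depend on $n$. Moreover $Q_n(j)\propto e^{-\gamma j}P_n(j)$ for some $\gamma=\gamma_n>0$.
\end{assumption}

\begin{assumption}[Scaling]\label{ass:scaling}
As $n\to\infty$, possibly along a subsequence,
\[
k\to\infty,\qquad \frac{\lambda k}{\log k}\to\infty,\qquad \frac{\lambda k^2}{\log n}\to0,\qquad \frac{kD(P_n\|Q_n)}{\log n}\to c\in(0,\infty).
\]
\end{assumption}

For instance, one may take $\lambda$ constant and $1\ll k\ll\sqrt{\log n}$. For Poisson weights, Assumption~\ref{ass:scaling} allows a range of $\lambda$ for every diverging $k$ with $k\log k=o(\log n)$, which is the range of $k$ considered in~\cite{DWXY}.

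Define a rate function and two areas under it:
\begin{equation}\label{eq:J}
J(y)=\sup_{t\in\mathbb R}\{t-y\psi(t)\},\qquad \sN=\int_0^1J(y)\,dy,\qquad \sS(c)=\int_1^{\max\{c,1\}}J(y)\,dy .
\end{equation}
The function $J$ is convex, vanishes only at $1$, and is finite on $[1,\infty)$. If $\sN<\infty$, let $c_*>1$ be the unique solution of the equal-area equation
\begin{equation}\label{eq:cstar}
\int_0^1J(y)\,dy=\int_1^{c_*}J(y)\,dy .
\end{equation}
Otherwise let $c_*=\infty$. Under Assumptions~\ref{ass:weights} and~\ref{ass:scaling} there are three phases:
\begin{itemize}
\item Impossible ($c<1$): no estimator achieves almost exact recovery~\cite{DWXY}.
\item Hard ($1<c<c_*$): the MLE achieves almost exact recovery (Theorem~\ref{thm:mle}), but under a sparse planted clique hypothesis no polynomial-time algorithm achieves even partial recovery (Theorem~\ref{thm:hard}).
\item Easy ($c>c_*$): almost exact recovery is achievable in time $n^{2+o(1)}$, which is almost linear in the size of the input (Theorem~\ref{thm:alg}).
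\end{itemize}
For the two motivating examples this gives the following.
\begin{itemize}
\item For $P_n=\Pois(\lambda)$ and $Q_n=\Pois(\lambda e^{-\gamma})$, we have $J(y)=y-1-\log y$ and $\sN=1/2$. Hence
\[
c_*^2-2c_*\log c_*=2,\qquad c_*\approx2.751 .
\]
\item For $P_n=\Bern(p)$ with fixed $p\in(0,1)$ and $Q_n=\Bern(q_n)$ with $q_n<p$, we have $J(y)=\infty$ for $y<p$. Hence $c_*=\infty$, and recovery is hard at every constant multiple of the information-theoretic threshold.
\end{itemize}
So the divergence, which determines the statistical threshold, does not determine the computational one. With the same $n$, $k$ and $D(P_n\|Q_n)$, and with $c=3$, the case $P_n=\Pois(1/2)$ is easy and the case $P_n=\Bern(1/2)$ is hard.

Equation~\eqref{eq:cstar} has a simple interpretation. Each read multiplies the likelihood ratio by $e^\gamma$, so about $r=\log n/\gamma$ reads single out one vertex among $n$. An algorithm can therefore grow a set by adding any vertex that has $r$ reads to it. A set of $s$ consecutive vertices gives a common neighbor $\lambda s$ reads on average, so growth sustains itself only once $s$ exceeds $r/\lambda\approx k/c$. Reaching this size from a single vertex takes a run of unusually large counts, a \emph{nucleus}. Once started, growth goes on until it meets a run of unusually small counts, a \emph{wall}. With $V=r^2/\lambda$, the probabilities of these events at a given position are about $e^{-\sN V}$ and $e^{-\sS(c)V}$. Both occur many times around the ring. When nuclei are more frequent than walls, growth covers almost everything. When walls are more frequent, a typical stretch between two walls has no nucleus. The main point of the lower bound is that a planted clique instance can be embedded in such a stretch, so that no other efficient method does better.

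The closest work is~\cite{DWXY} and its extension by Hou and Liu~\cite{HL} to general sparse hidden graphs; both concern mainly statistical limits. Cai, Liang, and Rakhlin~\cite{CLR} gave efficient algorithms for small-world graphs far above those limits. For the related planted dense cycle model, Mao, Wein, and Zhang~\cite{MWZ1,MWZ2} found statistical and low-degree thresholds, the latter up to subpolynomial factors and for polynomially large bandwidth. Testing for thick cycles is studied in~\cite{CPR}, and recovery of general planted subgraphs in~\cite{Hul}. We know of no earlier lower bound for the hidden NN graph model by average-case reduction. Planted clique reductions~\cite{MW,HWX,BBH,BB} usually locate a threshold up to logarithmic or subpolynomial factors, whereas here the reduction and the algorithm meet at the same constant.

Several ideas are borrowed. Growth from a seed along a one-dimensional chain is the principle of spatial coupling~\cite{KRU,CFMZ}, where the seed is built in by design; on a ring it has to be triggered~\cite{CASB}. Nucleation at rare places is the mechanism of metastability in bootstrap percolation~\cite{AL,Hol}. We use the intermediate-size cluster argument of Aizenman and Lebowitz~\cite{AL}, and large deviations of subcritical growth on random graphs are computed in~\cite{AK}. Our conversion of edges into weights is a simple case of the rejection kernels of~\cite{MW,HWX,BBH}.

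\section{Efficient almost exact recovery}\label{sec:alg}

Throughout, Assumptions~\ref{ass:weights} and~\ref{ass:scaling} are in force and we write $P,Q$ for $P_n,Q_n$. The main result of this section is unconditional.

\begin{theorem}[Efficient recovery]\label{thm:alg}
If $c>c_*$, then Algorithm~\ref{alg:grow} runs in time $n^{2+o(1)}$ and achieves almost exact recovery.
\end{theorem}

We first fix notation used in all the proofs. Since $P(0)>0$, the limit $\psi(-\infty)=\lambda^{-1}\log P(0)$ is finite. Also
\begin{equation}\label{eq:llr}
\log\frac{P(j)}{Q(j)}=\gamma j+\lambda\psi(-\gamma),\qquad D(P\|Q)=\lambda(\gamma+O(1)).
\end{equation}
With $r=\log n/\gamma$ and $V=r^2/\lambda$, Assumption~\ref{ass:scaling} gives
\begin{equation}\label{eq:scales}
\gamma\gg k,\qquad \lambda k\sim cr,\qquad r\gg\log k,\qquad k\log k\ll V\asymp kr\ll\log n .
\end{equation}
For a constant $a>0$, chosen separately in the upper and lower bounds, put
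\begin{equation}\label{eq:theta}
\theta=\lceil ar\rceil,\qquad s_0=\theta/\lambda,\qquad\text{so that}\qquad k/s_0\to c/a,\qquad \theta s_0\sim a^2V .
\end{equation}
Pairs of positions at distance at most $k$ are \emph{ring edges}, and all other pairs are \emph{noise pairs}. A set of positions is \emph{connected} if it is connected by ring edges. The \emph{window} $W_i=[i,i+k]$ is a clique of ring edges. We write $w(A,A')$ for the total weight between disjoint sets $A$ and $A'$.

\begin{lemma}[Tail bounds]\label{lmm:tails}
Let $S_s$ be a sum of $s$ independent variables with law $P$, and let $y=s/s_0$.
\begin{enumerate}
\item[(a)] $\prob{S_s\ge\theta}\le e^{-\theta J(y)}$ if $y\le1$, and $\prob{S_s\le\theta}\le e^{-\theta J(y)}$ if $y\ge1$.
\item[(b)] If $\prob{S_s>\theta}>0$, then $\prob{S_s=\theta}\ge e^{-\theta J(y)}/(6(\theta+1))$.
\item[(c)] There is a constant $c_1>0$ such that $\prob{|S_s-\lambda s|\ge\eta\lambda s'}\le2e^{-c_1\eta^2\lambda s'}$ for all $s'\ge s$ and $\eta\in(0,1]$.
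\item[(d)] For fixed $\alpha>0$, a sum of $k^{O(1)}$ independent variables with law $Q$ is at least $\alpha r$ with probability at most $n^{-\alpha+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The log moment generating function of $S_s$ is $\theta y\psi$, so (a) is the Chernoff bound. So is (c), since $\psi(t)\le t+O(t^2)$ for $|t|\le1$.

For (b), let $f(j)=\prob{S_s=j}e^{tj-\theta y\psi(t)}$. This is a log-concave distribution, because log-concavity is preserved by convolution and by tilting. By continuity we can choose $t$ so that $\sum_{j\le\theta}f(j)=1/2$. Pick $j_0\le\theta$ with $f(j_0)\ge1/(2(\theta+1))$. If $f(\theta)<f(j_0)/e$, then log-concavity gives $f(j+1)\le e^{-1/\theta}f(j)$ for all $j\ge\theta$, and hence $1/2=\sum_{j>\theta}f(j)\le\theta f(\theta)$. In either case $f(\theta)\ge1/(6(\theta+1))$. Finally, $\prob{S_s=\theta}\ge f(\theta)e^{-\theta J(y)}$.

For (d), integrality of the weights gives $\psi(t)-\psi(-\infty)\le C_0e^t$ for $t\le0$, where $C_0$ depends only on $\psi$. The log moment generating function of $Q$ is $\lambda(\psi(t-\gamma)-\psi(-\gamma))$. For a sum of $M$ variables, the Chernoff bound at $t=\gamma-\log M$ is therefore $\exp(C_0\lambda-(\gamma-\log M)\alpha r)$. By \eqref{eq:scales} this is $n^{-\alpha+o(1)}$.
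\end{proof}

We now describe the algorithm. Since $c>c_*$, we can fix constants $a>1$ and $\sM$ with
\begin{equation}\label{eq:M}
a^2\sN<\sM<a^2\sS(c/a).
\end{equation}
In particular $c>a$. Let
\[
L=\lceil e^{\sM V}\rceil=n^{o(1)},\qquad \eta=\max\{k^{-1/4},(\log k/r)^{1/4}\},\qquad \nu=\tbinom{k+1}2 .
\]
Then $\eta\to0$ and $\eta^2r\gg\log k$. The growth map is
\[
\Phi(A)=A\cup\{u\notin A:\ w(u,A)\ge\theta\}.
\]
We cannot simply iterate $\Phi$, because noise alone gives many vertices weight $\theta$ to a large set. Instead we restart it from small sets that look like windows. A \emph{block} is a set $B$ of $k+1$ vertices such that
\[
w(A,B\setminus A)\ge(1-\eta)\lambda|A||B\setminus A|\qquad\text{for all }A\subset B .
\]

\begin{algorithm}[ht]
\caption{Nucleation and growth}\label{alg:grow}
{\bf Step 1 (find blocks):}\\
\For{each vertex $u$, called the root}{
Run a breadth-first search over sets, in which generation $0$ consists of $\{u\}$\;
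To process a set $A$, compute $\Phi^{3k^3}(A)$ and put in the next generation every block contained in it that this search has not yet met\;
Stop after processing generation $L$\;
Abandon the search as soon as some $\Phi^t(A)$ has more than $k^5$ vertices or more than $Lk^{2k}$ blocks have been met\;
}
Let $\mathcal B$ be the list of blocks met by the searches that were not abandoned\;
{\bf Step 2 (assemble the graph):}\\
Set $\hat x=\emptyset$\;
\For{each $B\in\mathcal B$, in any order}{
If at least $\sqrt\eta\,\nu$ pairs of $B$ are not in $\hat x$, add all pairs of $B$ to $\hat x$\;
}
Output $\hat x$.
\end{algorithm}

Processing one set takes time $nk^{O(1)}+k^{O(k)}=n^{1+o(1)}$, and each search processes $n^{o(1)}$ sets. The total time is therefore $n^{2+o(1)}$.

\subsection{Proof of correctness of the growth algorithm}

Identify vertices with their positions. By Lemma~\ref{lmm:tails}(c) and a union bound over cuts,
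\begin{equation}\label{eq:block}
\prob{W_i\text{ is not a block}}\le\sum_{1\le s\le(k+1)/2}(k+1)^s\,2e^{-c_1\eta^2\lambda sk/2}=e^{-\Omega(\eta^2r)} .
\end{equation}
Call a position $i$ \emph{open} if $\Phi^{2k^3}(W_i)$ contains a window $W_j$ that is a block, for some $j\in(i,i+2k^3]$. The following lemma, proved in Section~\ref{sec:stall}, is the source of the area $\sS$.

\begin{lemma}[Cost of stalling]\label{lmm:stall}
$\prob{i\text{ is not open}}\le\exp\{-a^2V(\sS(c/a)-o(1))\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
{\bf Step 1: Most searches are not misled by noise.}
Call a root $i$ \emph{clean} if every arc $I\subseteq[i-Lk^5,i+Lk^5]$ of at most $k^5$ positions has two properties: every vertex has total weight less than $\theta$ on its noise pairs to $I$, and the noise pairs inside $I$ have total weight less than $r/2$. There are $n^{o(1)}$ such arcs. By Lemma~\ref{lmm:tails}(d), for some constant $\epsilon_0>0$,
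\begin{equation}\label{eq:clean}
\prob{i\text{ is not clean}}\le n^{1-a+o(1)}+n^{-1/2+o(1)}\le n^{-\epsilon_0}.
\end{equation}
We claim that in the search from a clean root $i$, every set of generation $g$ is connected and lies within distance $7gk^4$ of $i$. Suppose this holds for a processed set $A$. Then $A$ lies in an arc of $k^2+1$ positions. By the first property, each application of $\Phi$ extends this arc by at most $k$ on each side, so $\Phi^{3k^3}(A)$ lies in an arc of at most $7k^4$ positions. Every nontrivial cut of a block has weight at least $(1-\eta)\lambda k>r/2$. By the second property, every block in this arc is connected. The claim follows by induction.

At most $k^k$ connected sets of size $k+1$ have a given leftmost point. The search thus meets at most $(2Lk^5+1)k^k\le Lk^{2k}$ blocks, and it is not abandoned.

{\bf Step 2: Almost all windows are found.}
Call $i$ a \emph{nucleus} if $w(i+s,[i,i+s-1])\ge\theta$ for $s=1,\dots,k$. These $k$ events involve disjoint sets of ring edges. Since $\sN<\infty$, the support of $P$ is unbounded, so Lemma~\ref{lmm:tails}(b) applies. For $s>s_0$ we use $\prob{S_s\ge\theta}\ge\prob{S_{\lfloor s_0\rfloor}\ge\theta}=e^{-o(\theta)}$. As $J$ is nonincreasing on $(0,1]$,
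\[
\prob{i\text{ is a nucleus}}\ge\exp\Big\{-\theta\sum_{1\le s\le s_0}J(s/s_0)-o(k\theta)\Big\}\ge\exp\{-a^2V(\sN+o(1))\}.
\]
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(i)] There is a nucleus $i\in[-L,-3k^3]$. This follows from \eqref{eq:M} and the independence of disjoint windows.
\item[(ii)] Every position in $[-L,0]$ is open and clean, by Lemma~\ref{lmm:stall}, \eqref{eq:M} and \eqref{eq:clean}.
\item[(iii)] Every $u\in[-2k^3,k]$ has $w(u,[u-k,u-1])\ge\theta$, and $W_0$ is a block. This follows from Lemma~\ref{lmm:tails}(a), $c>a$, $r\gg\log k$ and \eqref{eq:block}.
\end{enumerate}
On this event, consider the search from $i$. We have $\Phi^k(\{i\})\supseteq W_i$. By (ii) and the monotonicity of $\Phi$, the search meets a sequence of windows whose indices increase by at most $2k^3$ at a time. Within $L$ generations it meets some $W_j$ with $j\in[-2k^3,0)$. By (iii), processing $W_j$ produces the block $W_0$. Hence $\prob{W_0\in\mathcal B}=1-o(1)$, and the same bound holds for every window.

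{\bf Step 3: Few blocks are wrong.}
Call a set of $k+1$ positions \emph{bad} if more than $3\eta\nu$ of its pairs are noise pairs. Summing over singleton cuts shows that a block has total weight at least $(1-\eta)\lambda\nu$. So if a fixed bad set is a block, then either its ring weight exceeds its mean by $\eta\lambda\nu$, or its noise weight is at least $\eta\lambda\nu\ge r$. By Lemma~\ref{lmm:tails}(c) and (d), the expected number of connected bad blocks is at most
\[
nk^k\big(2e^{-c_1\eta^2\lambda\nu}+n^{-1+o(1)}\big)=o(n/k^2).
\]
Clean roots contribute only connected blocks to $\mathcal B$, and the other roots contribute at most $n^{1-\epsilon_0+o(1)}$ blocks in expectation. The number $F_0$ of pairs covered by bad blocks of $\mathcal B$ therefore has $\E F_0=o(n)$.

{\bf Step 4: Assembly.}
A block that is added to $\hat x$ and is not bad brings at least $\sqrt\eta\,\nu$ new pairs, of which at most $3\eta\nu$ are false. Thus $F=|\hat x\setminus x^*|$ satisfies $F\le3\sqrt\eta\,(nk+F)+F_0$, which gives $\E F=o(nk)$.

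Every window in $\mathcal B$ has at most $\sqrt\eta\,\nu$ pairs outside $\hat x$. A ring edge of length $|e|$ lies in $k+1-|e|$ windows. By Step 2,
\[
\E\sum_{e\in x^*\setminus\hat x}(k+1-|e|)=o(nk^2).
\]
For each $\beta>0$, at most $\beta nk$ ring edges have $k+1-|e|\le\beta k$. Hence $\E|x^*\setminus\hat x|=o(nk)$. None of these bounds depends on $\sigma$.
\end{proof}

\subsection{The cost of stalling}\label{sec:stall}

Growth might stop at a sharp front or fade out along an irregular pattern. A sliding window shows that no pattern is cheaper than the sharp front.

\begin{proof}[Proof of Lemma~\ref{lmm:stall}]
Let $\ell=k^3+k^2+k$ and $\Lambda=[i,i+\ell]$. Starting from $W_i$, repeatedly add any position of $\Lambda$ whose weight on ring edges to the current set is at least $\theta$. Let $A$ be the final set. Then $A\subseteq\Phi^\ell(W_i)$.

Fix $\beta\in(0,1)$ with $1+\beta<c/a$, and let $s_1=\lceil(1+\beta)s_0\rceil\le k$. As $j$ increases from $i$, the count $|A\cap W_j|$ starts at $k+1$ and changes by at most one at a time. Let $j$ be the first index in $[i,i+\ell-k]$ at which it equals $s_1$, or $j=i+\ell-k$ if there is none. Put
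\[
H=[i,j+k]\setminus A,\qquad A'=[i,j+k]\setminus H .
\]
For $u\in H$, let $d_u$ be the number of ring neighbors of $u$ in $A'$. Each $u\in H$ lies in one of $W_i,\dots,W_j$, so $d_u\ge s_1$. Also, the ring weight from $u$ to $A'$ is less than $\theta$.

For a fixed value of $(j,H)$, these events involve disjoint sets of edges. By Lemma~\ref{lmm:tails}(a), that value occurs with probability at most $e^{-\theta\Sigma}$, where
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{u\in H}J(d_u/s_0)\ge|H|\,J(1+\beta).
\end{equation}
Call $(j,H)$ a \emph{stall} if $|A'\cap W_j|=s_1$ or $|H|\ge k^2/2$. In the first case, for every $s\in[s_1,k]$ some window contains exactly $s$ points of $A'$. Its other $k+1-s$ points belong to $H$ and have $d_u\ge s$, because a window is a clique. Hence the $(k+1-s)$-th largest value of $d_u$ is at least $s$. Since $J$ is nondecreasing on $[1,\infty)$,
\[
\Sigma\ge\Sigma_0:=\sum_{s=s_1}^kJ(s/s_0)=s_0\Big(\int_{1+\beta}^{c/a}J(y)\,dy+o(1)\Big).
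\]
In the second case \eqref{eq:Sigma} gives $\Sigma=\Omega(k^2)$, so again $\Sigma\ge\Sigma_0$. We use a fraction $\beta$ of $\Sigma$ to pay for the choice of $H$:
\[
\prob{\text{a stall occurs}}\le\ell\,e^{-(1-\beta)\theta\Sigma_0}\big(1+e^{-\beta\theta J(1+\beta)}\big)^{\ell+1}=e^{-(1-\beta)\theta\Sigma_0+o(V)} .
\]
The last step uses $\theta\gg\log k$.

If no stall occurs, then $A$ misses fewer than $k^2/2$ positions of $\Lambda$. It then contains more than half of the $k^2$ disjoint windows $W_{i+(k+1)t}$, $1\le t\le k^2$. By \eqref{eq:block} and $\eta^2\ge k^{-1/2}$, the probability that at least half of these windows are not blocks is at most $2^{k^2}e^{-\Omega(\eta^2rk^2)}=e^{-\omega(V)}$. Outside these two events, $i$ is open. Letting $\beta\to0$ and using \eqref{eq:theta} completes the proof.
\end{proof}

\section{Computational lower bound}\label{sec:hard}

Let $\mathcal G_0(m,\delta)$ be the random graph with $K=\lceil m^\delta\rceil$ parts of $m$ vertices each, in which vertices from different parts are joined independently with probability $q=m^{-\delta}$. To obtain $\mathcal G_1(m,\delta)$, choose one vertex uniformly from each part and add all edges among the chosen vertices.

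\begin{hypothesis}[Sparse partite planted clique]\label{hyp:pc}
For every $T>0$ there is $\delta\in(0,1/4)$ such that, for every sequence of randomized circuits of size at most $m^T$, the acceptance probabilities under $\mathcal G_0(m,\delta)$ and $\mathcal G_1(m,\delta)$ differ by $o(1)$ as $m\to\infty$.
\end{hypothesis}

Exhaustive search distinguishes the two laws in time $m^{O(1/\delta)}$. The hypothesis says only that the best exponent is unbounded as $\delta\to0$. The partite form of the planted clique problem is due to Brennan and Bresler~\cite{BB}. Planted clique at vanishing density was used as an assumption in~\cite{ABW}, and a statistical query lower bound of order $m^{\Omega(1/\delta)}$ is known for the bipartite problem~\cite{FGRVX}; see the survey~\cite{WX}. As a further check, the squared means under $\mathcal G_1$ of all normalized centered edge monomials on at most $1/\delta$ vertices sum to at most
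\[
\sum_{2\le s\le1/\delta}(K/m)^sq^{-\binom s2}=o(1).
\]
We do not know whether Hypothesis~\ref{hyp:pc} follows from the planted clique conjecture at density $1/2$.

\begin{theorem}[Computational lower bound]\label{thm:hard}
Suppose that Hypothesis~\ref{hyp:pc} holds and $c<c_*$. Then no sequence of randomized circuits of polynomial size achieves partial recovery.
\end{theorem}

The theorem also has a consequence for fixed $k$ and Poisson means of order $\log n$. In that setting the regularity condition of~\cite{DWXY} holds, and the MLE succeeds for all $c>1$.

\begin{corollary}\label{cor:fixed}
Suppose that Hypothesis~\ref{hyp:pc} holds, let $c_*\approx2.751$ be the Poisson threshold, and fix $c\in(1,c_*)$ and $T>0$. There are $k_0$ and $\alpha_0>0$ with the following property. Let $k\ge k_0$ and $0<\alpha'<\alpha\le\alpha_0/k^2$ be constants such that $P_n=\Pois(\alpha\log n)$ and $Q_n=\Pois(\alpha'\log n)$ satisfy $kD(P_n\|Q_n)=c\log n$. Then no circuits of size $n^T$ achieve almost exact recovery.
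\end{corollary}

\begin{proof}
Otherwise there are counterexamples $(k_i,\alpha_i)$ with $k_i\to\infty$ and $\alpha_ik_i^2\to0$. Choose increasing $n_i$ so large that the $i$-th circuit has expected error at most $n_ik_i/i$ and $\alpha_ik_i\log n_i\ge i\log k_i$. Assumption~\ref{ass:scaling} holds along $(n_i)$, which contradicts Theorem~\ref{thm:hard}.
\end{proof}

\subsection{Reduction from planted clique}

By \eqref{eq:llr}, the minimum of $P(j)/Q(j)$ is $\pi=e^{\lambda\psi(-\gamma)}$, and $e^{-O(\lambda)}\le\pi<1$. Hence $P=\pi Q+(1-\pi)P'$ for some distribution $P'$. We may therefore generate the data in three stages:
\begin{enumerate}
\item Independently \emph{mark} each ring edge $e$ of $\mathbb Z_n$ with probability $1-\pi$, and give each marked edge a value $X_e\sim P'$. Write $X$ for the marks and values.
\item Draw $\sigma$ uniformly, independently of $X$.
\item Give weight $X_e$ to the image under $\sigma$ of each marked edge $e$, and give independent weights with law $Q$ to all other pairs.
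\end{enumerate}
A position is \emph{idle} if none of its ring edges is marked. A vertex at an idle position sees only noise, so it can serve as a decoy.

\begin{definition}\label{def:shelter}
Given $X$, a set of positions $Z$ is \emph{$(\epsilon,\zeta)$-sheltered} if
\begin{enumerate}
\item[(S1)] for each $u\in Z$, the product $p_u$ of $Q(X_{uu'})$ over the marked edges $uu'$ with $u'\notin Z$ is at least $n^{-1+\epsilon}$;
\item[(S2)] each marked edge $e$ inside $Z$ has $Q(X_e)\ge n^{-\zeta}$.
\end{enumerate}
\end{definition}

Condition (S1) says that, even if the ring outside $Z$ is revealed, polynomially many vertices fit each position of $Z$. Condition (S2) says that no single weight inside $Z$ is very informative. The next lemma is proved in Section~\ref{sec:shelter}. It is important that $\epsilon$ does not depend on $\zeta$.

\begin{lemma}\label{lmm:shelter}
If $c<c_*$, there are a constant $\epsilon>0$ and a sequence $L=n^{o(1)}$ such that, for every fixed $\zeta>0$, with probability $1-o(1)$ there is an $(\epsilon,\zeta)$-sheltered set $Z$ with $[-k,k]\subseteq Z\subseteq[-L,L]$.
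\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that circuits of size $n^{T_0}$ output at most $nk$ pairs and satisfy $\E|\hat x\cap x^*|\ge\kappa nk$ for infinitely many $n$, where $\kappa>0$. We restrict attention to these $n$. Take $\epsilon$ and $L$ from Lemma~\ref{lmm:shelter}, and set $m=\lceil n^{\epsilon/2}\rceil$. The test built below has size $n^{T_0+O(1)}\le m^T$ for large $n$, where $T$ depends only on $T_0$ and $\epsilon$. Let $\delta$ be given by Hypothesis~\ref{hyp:pc} for this $T$, and let $\zeta=\epsilon\delta/2$. Then $q=m^{-\delta}\le n^{-\zeta}$.

{\bf Step 1: Fixing the marks.}
Call a vertex \emph{light} if its degree in $\hat x$ is at most $8k/\kappa$. At most $\kappa n/4$ vertices are not light, and each has $2k$ true neighbors. So the degrees in $\hat x\cap x^*$ of the light vertices have expected sum at least $\kappa nk$. Let $\mathcal E$ be the event that $\sigma(0)$ is light and has degree at least $\kappa k/2$ in $\hat x\cap x^*$. By rotational symmetry, $\prob{\mathcal E}\ge\kappa/4$.

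Each position is idle with probability $\pi^{2k}=n^{-o(1)}$, and these events are independent for positions more than $k$ apart. So with probability $1-o(1)$ there are $n^{1-o(1)}$ idle positions. By averaging, we can fix a value of $X$ and a set $Z$ as in Lemma~\ref{lmm:shelter} such that
\[
\prob{\mathcal E\mid X}\ge\kappa/8
\]
and the set $I$ of idle positions outside $Z$ has size at least $n^{1-\epsilon/4}$. We hard-wire $X$ and $Z$ into the test. Since $|Z|=n^{o(1)}\le K$, we can index $|Z|$ of the parts of the input graph $G$ by the positions in $Z$. The remaining parts are ignored.

{\bf Step 2: Constructing the weights.}
The test proceeds as follows.
\begin{enumerate}
\item[(i)] Choose a uniform injection $\sigma$ from the positions outside $Z\cup I$ to $[n]$, and let $R$ be the set of unused vertices. Choose uniformly random disjoint sets $R_u\subseteq R$, $u\in Z$, each of size $N=\lfloor|R|/|Z|\rfloor\ge n^{1-\epsilon/3}$.
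\item[(ii)] Give weight $X_e$ to the image of each marked edge $e$ with both ends outside $Z\cup I$. Give independent weights with law $Q$ to all other pairs.
\item[(iii)] Call $z\in R_u$ \emph{eligible} if $w_{z\sigma(u')}=X_{uu'}$ for every marked edge $uu'$ with $u'\notin Z$. Such a position $u'$ is not idle, so $\sigma(u')$ is defined. If some $R_u$ has fewer than $m$ eligible vertices, reject. Otherwise identify part $u$ of $G$ with a uniformly random ordered list of $m$ distinct eligible vertices of $R_u$.
\item[(iv)] For each marked edge $e=uu'$ inside $Z$, redraw the weight of every pair between the lists of $u$ and $u'$. If the pair is an edge of $G$, set its weight to $X_e$. Otherwise draw its weight independently from the distribution
\[
j\mapsto\frac{Q(j)-q\,\mathbf 1\{j=X_e\}}{1-q},
\]
which is nonnegative by (S2).
\end{enumerate}
All weights are $O(\log n)$ with probability $1-o(1)$. The sampling can therefore be done by a circuit of size $n^{O(1)}$, up to $o(1)$ in total variation.

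{\bf Step 3: The weights have the right law.}
Suppose $G\sim\mathcal G_1(m,\delta)$. For $u\in Z$, let $\sigma(u)$ be the vertex identified with the planted vertex of part $u$. Extend $\sigma$ to $I$ by a uniform bijection onto the remaining vertices. We claim that $(\sigma,w)$ is within $o(1)$, in total variation, of its law in the model given $X$.

The choices in (iii) do not depend on the weights inside $R$. Given these choices and the planted vertices, step (iv) puts weight $X_e$ on the image of each marked edge $e$ inside $Z$. All other weights inside $R$ are independent with law $Q$, because a non-planted pair is an edge of $G$ with probability $q$. This is exactly as in the model.

It remains to compare, for each $u\in Z$, the joint law of $\sigma(u)$ and the weights from $R_u$ to $[n]\setminus R$. Given step (i), these objects are independent for different $u$. The model is obtained by choosing $\sigma(u)$ uniformly in $R_u$ and conditioning its weights to make it eligible. Let $E_u\sim\mathrm{Bin}(N,p_u)$ be the number of eligible vertices under independent weights with law $Q$. Relative to that law, the weights in the model have density $E_u/(Np_u)$, and given the weights $\sigma(u)$ is uniform among the eligible vertices. In our construction the density is $1$, and the conditional law of $\sigma(u)$ is the same unless we reject. By (S1), $Np_u\ge n^{2\epsilon/3}\gg m$. By Chebyshev's inequality, the total variation distance is at most
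\[
\sum_{u\in Z}\Big(\E\Big|\frac{E_u}{Np_u}-1\Big|+\prob{E_u<m}\Big)=O\big(|Z|\,n^{-\epsilon/3}\big)=o(1).
\]

{\bf Step 4: The test.}
Run the recovery circuit on $w$, and let $t=\lceil5/\delta\rceil+1$. Accept if some light vertex has $t$ neighbors in $\hat x$ that are identified with a $t$-clique of $G$. There are at most $n(8k/\kappa)^t=n^{1+o(1)}$ sets to examine, so the size of the test is as claimed.

Under $\mathcal G_0(m,\delta)$, the expected number of $t$-cliques is at most $(Km)^tq^{\binom t2}\le m^{-t/2}$. So the test accepts with probability $o(1)$. Under $\mathcal G_1(m,\delta)$, the event $\mathcal E$ has probability at least $\kappa/8-o(1)$ by Step 3. On $\mathcal E$, the light vertex $\sigma(0)$ has at least $\kappa k/2\ge t$ neighbors in $\hat x$ with positions in $[-k,k]\subseteq Z$. These are planted vertices of $G$, so the test accepts. This contradicts Hypothesis~\ref{hyp:pc}.
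\end{proof}

\subsection{Existence of sheltered sets}\label{sec:shelter}

In this subsection $w$ denotes only the weights of the ring edges, indexed by positions. They are independent with law $P$, and $w_e=X_e$ on marked edges. We run the growth process from a generous initial set and show that it still fails to produce a nucleus between two walls.

\begin{proof}[Proof of Lemma~\ref{lmm:shelter}]
Since $\sS(c)<\sN$, we can fix constants $a<1$ and $\sM<\infty$ with
\begin{equation}\label{eq:M2}
a^2\sS(c/a)<\sM<a^2\sN .
\end{equation}
Define $\theta$ and $s_0$ by \eqref{eq:theta}, and let $\epsilon=(1-a)/2$ and $L=\lceil e^{\sM V}\rceil$. Call a ring edge \emph{heavy} if its weight exceeds $\zeta r/2$, and call its endpoints heavy positions. For every fixed $t>0$, an edge is heavy with probability at most $\exp(\lambda\psi(t)-t\zeta r/2)$. Since $\lambda=o(r)$, this probability is
\begin{equation}\label{eq:rho}
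\rho=e^{-\omega(r)} .
\end{equation}

{\bf Step 1: A sufficient condition.}
By the Cauchy--Schwarz inequality,
\[
\E\big[P(w_e)^{-1/2}\big]=\sum_j\sqrt{P(j)}\le\big(2e^{\lambda\psi(1)}\big)^{1/2}.
\]
Let $\beta=\min\{\epsilon,\zeta\}/2$. By Markov's inequality, each position $u$ has $\prod_{e\ni u}P(w_e)\ge n^{-\beta}$ except with probability $n^{-\beta/2}e^{O(k+\lambda k)}=n^{-\beta/2+o(1)}$. So with probability $1-o(1)$ this holds for all $u\in[-L,L]$. We also have $Q(j)\ge e^{-\gamma j}P(j)$ by \eqref{eq:llr}, and $\gamma\theta=(a+o(1))\log n$. On this event, a set $Z\subseteq[-L,L]$ is therefore $(\epsilon,\zeta)$-sheltered provided that
\begin{equation}\label{eq:suff}
Z\text{ contains no heavy position, and }w(u,Z^c)\le\theta\text{ for all }u\in Z .
\end{equation}

{\bf Step 2: Growth from the heavy positions stays subcritical.}
Build a set $\mathcal K\subseteq[-L,L]$ one position at a time. First add all heavy positions. Then repeatedly add any position whose weight to the current set is at least $\theta$. A \emph{cluster} is a connected component of the current set. Let $s=\lfloor s_0\rfloor$. We claim that, with probability $1-o(1)$, all clusters of $\mathcal K$ have fewer than $s$ positions.

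The neighbors of a position form two cliques, one on each side, so a new position joins at most two clusters. The first cluster to reach size $s$ therefore has size less than $2s$ and diameter less than $2sk$. Let $u_1,\dots,u_s$ be its first $s$ positions in order of addition. For some $h\le s$, the positions $u_1,\dots,u_h$ are heavy and the others are not. Consequently:
\begin{itemize}
\item each of $u_1,\dots,u_h$ has a heavy edge that is not incident to any of $u_{h+1},\dots,u_s$;
\item for each $i>h$, we have $w(u_i,\{u_1,\dots,u_{i-1}\})\ge\theta$.
\end{itemize}
For fixed $h$ and $(u_i)$, the first event and the $s-h$ events of the second kind involve disjoint sets of edges. The first requires at least $h/2$ distinct heavy edges. By \eqref{eq:rho}, its probability is at most $(2k)^h\rho^{h/2}\le e^{-\Gamma\theta h}$ for any fixed $\Gamma$ and large $n$. By Lemma~\ref{lmm:tails}(a), the joint probability is at most
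\[
\exp\Big\{-\theta\sum_{i=1}^s\min\Big\{\Gamma,J\Big(\frac{i-1}{s_0}\Big)\Big\}\Big\}=\exp\Big\{-a^2V\Big(\int_0^1\min\{\Gamma,J(y)\}\,dy+o(1)\Big)\Big\},
\]
where $J(0)=\infty$. The number of choices of $h$ and $(u_i)$ is at most $Le^{O(k\log k)}=e^{(\sM+o(1))V}$. By \eqref{eq:M2} and monotone convergence, we can choose $\Gamma$ so that $a^2\int_0^1\min\{\Gamma,J\}>\sM$. The claim follows from the union bound.

Every cluster contains a heavy position, and $s=O(k)$. So with probability $1-o(1)$, every point of $\mathcal K$ is within distance $sk\le k^3$ of a heavy position.

{\bf Step 3: Walls.}
Call $i$ a \emph{right wall} if each position in $[i-k,i-1]$ has weight at most $\theta$ to $[i,i+k]$, and there is no heavy position within distance $2k^3$ of $i$. The positions in $[i-k,i-1]$ have $1,2,\dots,k$ neighbors in $[i,i+k]$. The second condition has probability $1-o(1)$ by \eqref{eq:rho}. Both conditions are decreasing in the weights, so Harris' inequality gives
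\[
\prob{i\text{ is a right wall}}\ge\frac12\prod_{j=1}^k\prob{S_j\le\theta}.
\]
For $j\le s_0$, Markov's inequality gives $\prob{S_j\le\theta}\ge1/(\theta+1)$. For $j>s_0$ we use Lemma~\ref{lmm:tails}(b). Since $k\log\theta=o(V)$,
\[
\prob{i\text{ is a right wall}}\ge\exp\{-a^2V(\sS(c/a)+o(1))\}.
\]
These events are independent for positions at least $5k^3$ apart. By \eqref{eq:M2}, with probability $1-o(1)$ there is a right wall $i_+\in[L/2,L]$. By symmetry there is also a left wall $i_-\in[-L,-L/2]$. Moreover, with probability $1-o(1)$ no heavy position is within distance $2k^3$ of $0$.

{\bf Step 4: Conclusion.}
On the intersection of the events above, let $Z=(i_-,i_+)\setminus\mathcal K$. By Step 2, $\mathcal K$ has no point within distance $k^3$ of $0$, $i_-$ or $i_+$. In particular $[-k,k]\subseteq Z$. The set $Z$ has no heavy position, because all heavy positions of $[-L,L]$ are in $\mathcal K$.

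If $u\in Z$ is within distance $k$ of a wall, then it has no neighbor in $\mathcal K$, and $w(u,Z^c)\le\theta$ by the definition of a wall. Otherwise $w(u,Z^c)=w(u,\mathcal K)<\theta$, because the growth of $\mathcal K$ has stopped. Thus \eqref{eq:suff} holds.
\end{proof}

\section{Information-theoretic threshold}\label{sec:mle}

To conclude that $1<c<c_*$ is a hard phase, we must check that recovery is possible there. The converse in~\cite[Theorem~2]{DWXY} shows that almost exact recovery requires $c\ge1$ when $k\log k=o(\log n)$, and its proof places no condition on the weights. The achievability part assumes a bound on the lower tail of the log-likelihood ratio, which fails in our regime because $-\log P(0)=o(D(P\|Q))$. We follow the same strategy of treating missed and spurious edges separately, with a different count of the missed ones.

\begin{theorem}[Information-theoretic achievability]\label{thm:mle}
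If $c>1$, then the MLE achieves almost exact recovery.
\end{theorem}

\begin{proof}
By \eqref{eq:llr}, the MLE is a $2k$-NN graph of maximum total weight. Fix $\epsilon>0$ and $\beta\in(0,1)$ with $(1-\beta)c>1$. It suffices to show that, with probability $1-o(1)$, every $2k$-NN graph $x$ with $\Delta=|x\setminus x^*|=|x^*\setminus x|\ge\epsilon nk$ satisfies
\begin{equation}\label{eq:sep}
\sum_{e\in x\setminus x^*}w_e<(1-\beta)\lambda\Delta<\sum_{e\in x^*\setminus x}w_e .
\end{equation}

Choose a rooted spanning tree in each component of the graph $x\cap x^*$ on $[n]$. For each vertex other than a root, record its parent ($2k$ choices, as it is a neighbor in $x^*$) and its signed displacement from the parent along the ring of $x$ ($2k$ choices). There are at most $(4k^2+1)^n$ records. A record determines the relative positions in $x$ within each component, and hence it determines $x\cap x^*$. By Lemma~\ref{lmm:tails}(c) and $\lambda k\gg\log k$, the right inequality in \eqref{eq:sep} fails for some $x$ with probability at most
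\[
(4k^2+1)^n\cdot2e^{-c_1\beta^2\lambda\epsilon nk}=o(1).
\]

Next, list the vertices in their order along the ring of $x$. If the first vertex of a component is not among the first $k$ of the list, then its edges to its $k$ predecessors all lie in $x\setminus x^*$. So there are at most $\Delta/k+k$ components. The record and the positions of the roots determine $x$. For a given $\Delta\ge\epsilon nk$, the number of graphs $x$ is thus at most
\[
(4k^2+1)^n\,n^{\Delta/k+k}=n^{(1+o(1))\Delta/k}.
\]
For each of them, the Chernoff bound at $t=\gamma$ shows that the left inequality in \eqref{eq:sep} fails with probability at most
\[
\exp\{-(1-\beta)\gamma\lambda\Delta+O(\lambda\Delta)\}=n^{-((1-\beta)c-o(1))\Delta/k}.
\]
A union bound over $x$ and $\Delta$ completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:alg}--\ref{thm:mle} show that, under Hypothesis~\ref{hyp:pc}, every model satisfying Assumptions~\ref{ass:weights} and~\ref{ass:scaling} has a hard phase, and that the fraction of edges recoverable in polynomial time jumps from $0$ to $1$ at $c_*$. We close with the limits of these results.

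\paragraph*{Other weight distributions and larger $k$}
The condition $\lambda k^2=o(\log n)$ makes nuclei, walls and idle vertices all abundant. The reduction needs both walls and idle vertices, so it does not apply to Gaussian weights or to $\lambda k^2\gg\log n$. A lower bound by reduction remains open in those cases, including the polynomial bandwidths treated by the low-degree method in~\cite{MWZ1}. We also do not treat $\lambda k^2\asymp\log n$, or the critical point $c=c_*$.

\paragraph*{The hardness assumption}
The reduction embeds only $n^{o(1)}$ planted vertices, but it needs an edge density that is a small power of $n$. The reason is that a single count in the hidden region can carry a small constant fraction of $\log n$ in evidence. It also uses the partite form, in order to place exactly one planted vertex at each position. It would be interesting to derive the same threshold from the planted clique conjecture at density $1/2$.

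\paragraph*{Higher dimensions}
On a ring, a local fluctuation is enough to stop growth. On a lattice of dimension two or more, growth can pass around such a fluctuation. This suggests, though we have not proved it, that for Poisson weights in the analogous regime the hard phase disappears in higher dimensions.

\end{document}
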